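# Strong Mixing of Poincaré Maps in Irrational Polygonal Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work by do Carmo and Araújo Lima suggests that the return map to one side of a $C_n$-symmetrical polygonal billiard is strongly mixing for odd $n$ and only weakly mixing for small even $n$. We prove strong mixing once the straight section is slightly bent. In every polygon with an irrational angle, and for every $H<1$, each interior segment has arbitrarily small $C^{1,H}$ perturbations whose Poincaré map is mixing of all orders. This holds for almost every arc of an explicit random family, for every $n$, and without any Diophantine condition. We also bound the exponent $\sigma$ of a correlation decay $t^{-\sigma}$ in the unperturbed symmetrical billiards. For both parities, generic observables of bounded variation cannot have $\sigma>1$, and generic Hölder observables cannot reach $\sigma=1$ under the collision map. Mixing of the flow itself, and on a straight section, remains open.

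## I. Introduction

In the ergodic hierarchy, ergodicity is followed by weak mixing, strong mixing and mixing of all orders. Polygonal billiards have zero entropy, so they test how high a system can stand in this hierarchy without being chaotic.

For rational polygons, Katok [1] proved that the dynamics in a fixed direction is never strongly mixing. For irrational ones, Kerckhoff, Masur and Smillie [2] obtained ergodicity on a dense $G_\delta$ set of tables, and Chaika and Forni [3] obtained weak mixing on such a set. Building on Forni and Moll [4], two recent preprints of OpenAI [5] prove ergodicity and weak mixing for every triangle with an irrational angle.

For strong mixing, the evidence has been numerical. Casati and Prosen [6] observed correlations decaying like $1/t$ in irrational triangles. Do Carmo and Araújo Lima [7] studied the Poincaré map on one side of the $C_n$-Symmetrical Polygonal Billiards ($C_n$-SPB). They found $\sigma\simeq1$ for odd or moderately large $n$, which they read as strong mixing, and $\sigma<1$ for small even $n$.

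The closest rigorous results are abstract. Friedman and Ornstein [8] showed that every ergodic map induces a mixing map on a dense family of measurable sets, and Kochergin [9] produced mixing by changes of time. The sets of [8] have no geometric regularity. We take from that work the idea of randomizing the number of returns, and we realize it with a differentiable curve drawn in the table. This requires a nearly optimal estimate on how closely a billiard trajectory can come back to its starting point.

Section II defines the sections and states the results. Section III studies how trajectories fill the phase space. Section IV proves strong mixing, and Sec. V bounds the exponent $\sigma$. Section VI contains conclusions and open problems.

## II. The Billiards and Their Poincaré Sections

Let $P$ be a simple polygon. We call it *irrational* if at least one angle is not a rational multiple of $\pi$. A *chord* is an oriented flight between consecutive collisions. The collision map $F$ acts on the space $\Omega$ of chords and preserves the usual probability $\mu\propto\cos\varphi\,ds\,d\varphi$. The measure of the chords crossing a curve, counted with multiplicity, is proportional to the length of the curve.

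The $C_n$-SPB, $n\ge2$, is the convex $2n$-gon with alternating sides $1$ and $\ell\in(0,1)$ and alternating angles $\theta$ and $2\pi(1-1/n)-\theta$. It is irrational when $\theta/\pi$ is. The map $T$ studied in [7] is the first return to one unit side, on the reduced phase space $(x,v_x)$. For any of our maps, $\mathrm{Cor}_f(t)$ denotes the covariance between $f$ and its $t$-th iterate.

Take any segment in the interior of $P$. Choose coordinates in which it is $[0,1]\times\{0\}$, and choose $b>0$ so that $R=[0,1]\times[-b,b]$ lies in the interior of $P$. Let $\phi$ be the quadratic B-spline:

$$
\phi(s)=\begin{cases}\tfrac34-s^2,&|s|\le\tfrac12,\\ \tfrac12(\tfrac32-|s|)^2,&\tfrac12\le|s|\le\tfrac32,\\ 0,&|s|\ge\tfrac32.\end{cases}
$$

Its integer translates sum to $1$ and span the affine functions. Fix $H\in[\frac12,1)$, a large integer $L$ depending only on $H$, and $0<\epsilon<\min(b,1)/10$. Put $w_j=L^{-j}$, $a_j=\epsilon w_j^H$ and

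$$
h=\sum_{j\ge0}h_j,\qquad h_j(x)=w_ja_j\sum_{i\in\mathbb Z}\xi_{ji}\,\phi(x/w_j-i),\tag{1}
$$

where the $\xi_{ji}$ are independent and uniform on $[-1,1]$. Then

$$
|h_j|\le w_ja_j,\qquad |h_j'|\le2a_j,\qquad |h_j''|\le4a_j/w_j.\tag{2}
$$

Thus $h'$ is $H$-Hölder, $\|h\|_{C^{1,H}}\le C\epsilon$, $|h|<b$ and $|h'|<1$.

Our section is the graph of $h$ over $[0,1]$. Let $N_h(z)$ be the number of times that the chord $z$ crosses it from below. For each $h$, almost every chord is nowhere tangent to the graph, by Sard's theorem, and $\int N_h\,d\mu\le C$. The Poincaré map $S_h$ sends each upward crossing to the next one. It preserves the finite measure given by $\mu$ times counting measure on the crossings of each chord.

**Theorem 1.** *Let $P$ be irrational. For almost every arc (1), the map $S=S_h$ is mixing of all orders. That is, for the normalized measure and all bounded $f_0,\dots,f_d$,*

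$$
\int\prod_{i=0}^d f_i\circ S^{t_1+\dots+t_i}\longrightarrow\prod_{i=0}^d\int f_i\qquad\text{as }\min_i t_i\to\infty.
$$

The segment can be placed as close as we like to a unit side of a $C_n$-SPB. For small $\epsilon$, our section then agrees with that of [7] outside a set of chords of arbitrarily small measure.

The second theorem concerns the unperturbed maps.

**Theorem 2.** *Consider any $C_n$-SPB.*

*(a) For the map $T$, a residual set of bounded observables of bounded variation satisfies $\sum_t|\mathrm{Cor}_f(t)|=\infty$.*

*(b) Let $0<\nu<1$. For the map $F$, among observables that are $\nu$-Hölder on each side, a residual set satisfies $\mathrm{Cor}_f(t)\ne O(t^{-\sigma})$ for every $\sigma>2\nu/(1+\nu)$.*

Below, $c$ and $C$ are positive constants that may change from line to line.

## III. Filling of the Phase Space

### A. Ergodicity

The first lemma is proved for triangles in [5], by a method that does not depend on the number of vertices. We claim no novelty for it and give a short variant for completeness.

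**Lemma 1.** *The billiard flow in an irrational polygon is ergodic. Hence so are $F$ and all its Poincaré maps.*

*Proof.* The billiard flow is a factor of the geodesic flow on the double of $P$, a flat surface with cone points. On its unit tangent bundle, let $X$ and $Y$ generate parallel translation along and across the direction. Let $u_k$ be the $k$-th angular Fourier mode of a function $u$.

Suppose that $u$ vanishes near the cone points and that $u,Xu,Yu\in L^2$. The operators $Z_\pm=(X\mp iY)/2$ shift $k$ by $\pm1$. Integration by parts gives $\|Z_\pm u_k\|^2=\frac14\|\nabla u_k\|^2=:D_k$. Therefore

$$
D_{k-1}-D_{k+1}=\mathrm{Re}\,\langle(Xu)_k,-i(Yu)_k\rangle.
$$

Since $D_k\to0$, summing in steps of two gives the estimate of [5],

$$
\|\nabla u_k\|^2\le4\|Xu\|\,\|Yu\|.\tag{3}
$$

Let $f$ be bounded and invariant, and let $\tau\ge1$. At each phase point, let $\varrho$ be the infimum of $(s^2/\tau^2+\tau^2p^2)^{1/2}$ over straight segments that end at a cone point, where $s$ and $p$ are their components along and across the direction. This is a distance function on the leaves spanned by $X,Y$, so

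$$
\tau^2|X\varrho|^2+\tau^{-2}|Y\varrho|^2\le1.
$$

Polar coordinates at the cone points give $\mathrm{vol}\{\varrho<r\}\le Cr^2$, uniformly in $\tau$.

For small $r$, let $\chi$ be $0$ for $\varrho\le r$, be $1$ for $\varrho\ge\sqrt r$, and be linear in $\log\varrho$ in between. Then $\tau^2\|X\chi\|^2+\tau^{-2}\|Y\chi\|^2\le C/|\log r|$. Let $\bar f$ be the average of $f$ along the flow $Y_p$ over $|p|\le r/2\tau$. Where $\chi\neq0$, this segment meets no cone point, so $X\bar f=0$ there. For $u=\chi\bar f$ we get

$$
\tau\|Xu\|\le\frac{C}{\sqrt{|\log r|}},\qquad
\frac{\|Yu\|}{\tau}\le\frac{C}{\sqrt{|\log r|}}+\frac{\|f\circ Y_{r/2\tau}-f\circ Y_{-r/2\tau}\|}{r}.
$$

Let $\tau\to\infty$ and then $r\to0$. We have $u\to f$ in $L^2$, and (3) gives $\nabla f_k=0$. Transport around a vertex of angle $\alpha$ multiplies $f_k$ by $e^{\pm2ik\alpha}$. An irrational vertex thus forces $f_k=0$ for $k\ne0$, and $f$ is constant. ∎

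### B. Returns to the starting point

Let $V$ be a closed segment in the interior of $P$. A crossing of $V$, in either direction, is *$\alpha$-transverse* if it makes an angle of at least $\alpha>0$ with $V$.

**Lemma 2.** *Let $\gamma>1$. For almost every $\alpha$-transverse crossing there is $c>0$ with the following property. Every other $\alpha$-transverse crossing of the same trajectory, a time $t$ earlier or later, is at distance at least $c\,t^{-\gamma}$ from it.*

*Proof.* Successive crossings are separated by a time of at least $t_0=\mathrm{dist}(V,\partial P)$. Let $E_\alpha(r,t)$ be the set of $\alpha$-transverse crossings that have another one within distance $r$ and time $t$. Call $\gamma$ *admissible* if for each $\alpha$ there are $C,\kappa>0$ such that $E_\alpha(t^{-\gamma},t)$ has measure at most $Ct^{-\kappa}$ for all $t\ge1$.

We show that if $\gamma>1$ is admissible, or if $\gamma=\infty$, then every $\gamma'>2-1/\gamma$ is admissible. The iterates $\infty,2,\frac32,\frac43,\dots$ tend to $1$, so every $\gamma>1$ is then admissible. The lemma follows by Borel–Cantelli along $t=2^k$.

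*Counting returns.* In this paragraph we count only $\alpha/2$-transverse crossings. Let $\rho\le1$, $u>0$ and $n_0=1+u\rho^{1/\gamma}$. We claim that, outside a set of measure $C\rho^{\kappa/\gamma}$, a crossing has at most $18n_0$ crossings within distance $\rho$ and time $u$.

Call a crossing *bad* if it lies in $E_{\alpha/2}(\rho,\rho^{-1/\gamma})$. Along one trajectory, divide the position–time strip $V\times\mathbb R$ into boxes of size $\rho\times u$. Each box contains at most $n_0$ crossings that are not bad. Call a box *heavy* if it contains more than $2n_0$ crossings; at least half of these are bad. A crossing that violates the claim lies in a heavy box or in one of its eight neighbors. Such crossings are at most nine times as numerous as those in heavy boxes, hence at most $18$ times as numerous as bad crossings. Birkhoff's theorem gives the claim.

For $\gamma=\infty$ we use instead the bound $1+2u/t_0$, which has no exceptions.

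*Rotating the initial direction.* Let $t$ be large and put

$$
r=t^{-\gamma'},\qquad \lambda=\tfrac12(\gamma'-2+1/\gamma),\qquad \eta=t^{-\lambda}.
$$

Fix $s\in[t_0,t]$, and note that $r\le\eta/s$. We estimate the measure of returns within distance $r$ at times in $[s,2s]$. Set $\rho=K\eta/s$, with $K=K(\alpha)$ large, and $u=3s$.

Discard a crossing if it starts within $\rho$ of an end of $V$, if it violates the counting bound, or if its trajectory passes within $\eta/s$ of a vertex before time $4s$. The last event has measure at most $C\eta$. Indeed, it involves at most $Cs$ excursions from $V$, and the flux into the neighborhoods of the vertices is at most $C\eta/s$. In total we discard measure at most $Ct^{-\kappa'}$, for some $\kappa'>0$.

At each starting point, divide the $\alpha$-transverse directions into intervals of length between $\Delta/2$ and $\Delta$, where $\Delta=\eta/(10s^2)$. Consider an interval containing a crossing $z^*$ that was not discarded. Up to time $3s$, all its rays unfold inside the vertex-free strip around the ray of $z^*$.

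If one of these rays makes a return of the required kind, it passes within $r$ of an unfolded copy of the starting point. The ray of $z^*$ then crosses that copy of $V$ within $\rho$ of the same point, and does so $\alpha/2$-transversely. By the counting bound, at most $Cs^{1-1/\gamma}$ copies can occur. Each lies at distance at least $s/2$, so it accounts for directions of total length at most $Cr/s$. The proportion of the interval that returns is therefore at most

$$
Cs^{1-1/\gamma}\frac{r}{s\Delta}\le C\,\frac{t^{2-1/\gamma}\,r}{\eta}=Ct^{-\lambda}.
$$

Sum over the $O(\log t)$ dyadic values of $s$, and treat the past by time reversal. This shows that $\gamma'$ is admissible. ∎

### C. Chords that nearly touch the arc

Fix exponents

$$
1<\gamma<\beta<\frac{1+H}{2H}.
$$

Let $m_j$ be the largest power of $2$ not exceeding $(w_ja_j)^{-1/\beta}$. The upper bound on $\beta$ makes $\Lambda_j=m_ja_j^2$ grow geometrically. This number is the scale of the expected count of near tangencies at level $j$ among $m_j$ chords.

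Write $h_{<j}=\sum_{l<j}h_l$, and let $\mathcal F_j$ be the $\sigma$-algebra generated by the levels below $j$. The *jet* of a function at $x$ is $[h]_x=(h(x),h'(x))$. Jets at level $j$ are measured in the norm

$$
|(y,v)|_j=\max\big(|y|/(w_ja_j),\,|v|/a_j\big).
$$

A chord $z$ is *shallow at $x$* if it crosses $\{x\}\times[-b,b]$ with slope in $[-1,1]$. Its jet $[z]_x=(y_z(x),v_z)$ consists of its height and slope. In these coordinates, $\mu$ has a density bounded above and below for each orientation. We call $z$ *$j$-close at $x$* if $|[z]_x-[h_{<j}]_x|_j\le4$. By (2), a chord tangent to the arc at $x$ is $j$-close at $x$ for every $j$.

Let $G_c$ be the set of pairs $(z,x)$, with $x\in[\frac14,\frac34]$ and $z$ shallow at $x$, such that

$$
|y_{F^kz}(x)-y_z(x)|\ge c|k|^{-\gamma}\quad\text{whenever $k\ne0$ and $F^kz$ is shallow at $x$.}
$$

Chords have bounded length. By Lemma 2 and Fubini's theorem, $G_c$ therefore increases to a set of full measure among shallow pairs as $c\downarrow0$. Fix $c$ and $K$. For all large $j$ and every realization of $h$, we have:

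**(I)** *If $(z,x)\in G_c$ and $z$ is $j$-close at $x$, then no chord $F^kz$ with $0<|k|\le Km_j$ is $j$-close at a point within $10w_j$ of $x$.*

Indeed, $|h_{<j}''|\le Ca_j/w_j$, so two such chords would pass within $Cw_ja_j$ of each other above $x$. This distance is smaller than $c(Km_j)^{-\gamma}$, because $\beta>\gamma$.

At any $x$, two of the splines of a given level have jets that span a parallelogram of area bounded below, in the units of that level. The convolution of uniform densities on two such parallelograms is bounded and Lipschitz, and further convolutions preserve these bounds. Hence:

**(D)** *In level-$j$ units, the jet at $x$ of $\sum_{j\le l<j+r}h_l$ has a bounded Lipschitz density, uniformly in $x$, $j$ and $2\le r\le\infty$.*

Let $q_j(z,x)$ be the conditional density of $[h]_x$ given $\mathcal F_j$, evaluated at $[z]_x$. Set it to zero if $z$ is not shallow at $x$. This is a martingale in $j$, of the type used for random measures in [10]. It vanishes unless $z$ is $j$-close at $x$. Moreover $\hat q_j=w_ja_j^2q_j\le C$, and $\int q_j(z,x)\,d\mu(z)$ lies between two positive constants. Put

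$$
g_j(z)=\int\mathbf 1_{G_c}(z,x)\,q_j(z,x)\,dx,\qquad A_mg=\frac1m\sum_{k<m}g\circ F^k.
$$

**Lemma 3.** *Almost surely, for some $c\in\{1,\frac12,\frac13,\dots\}$, the averages $A_{m_j}g_j$ converge in $L^2(\mu)$ to a positive constant.*

*Proof.* Given $\mathcal F_j$, the differences $q_{j+1}-q_j$ are centered. They are independent at abscissae more than $3w_j$ apart, and they vanish off $j$-close pairs. By (I), distinct chords of one orbit segment contribute nothing to the second moment. The remaining terms give

$$
\mathbb E\,\|A_{m_j}(g_{j+1}-g_j)\|^2\le\frac{C}{m_j}\cdot\frac{6w_j}{w_ja_j^2}=\frac{C'}{\Lambda_j}.
$$

Thus $\sum_j\|A_{m_j}(g_{j+1}-g_j)\|<\infty$ almost surely.

For $l\le j$, the number $m_l$ divides $m_j$, so $\|A_{m_j}g\|\le\|A_{m_l}g\|$ for every $g$. Consequently

$$
\|A_{m_j}(g_j-g_{j_0})\|\le\sum_{l\ge j_0}\|A_{m_l}(g_{l+1}-g_l)\|.
$$

For fixed $j_0$, Lemma 1 gives $A_{m_j}g_{j_0}\to\int g_{j_0}d\mu$. Letting $j_0\to\infty$ shows that $A_{m_j}g_j$ converges to $\lim_l\int g_l\,d\mu$.

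Finally, the integral of $q_l$ over the pairs with $x\in[\frac14,\frac34]$ outside $G_c$ is a bounded martingale. Its mean tends to zero as $c\downarrow0$. Its limit is monotone in $c$, so it also tends to zero almost surely. The integral over all pairs is bounded below, and the lemma follows. ∎

Fix such a $c$ and a small $\delta>0$. Call $(k,x)$ *marked* for $z$ if

$$
0\le k<m_j,\qquad(F^kz,x)\in G_c,\qquad\hat q_j(F^kz,x)\ge\delta.
$$

The region $\hat q_j<\delta$ contributes at most $C\delta$ to $\int g_j\,d\mu$. By Lemma 3 and Markov's inequality, outside a set of $z$ of measure $C\delta+o(1)$, the marked pairs carry a fixed positive part of $A_{m_j}g_j(z)$. We have $q_j\le C/(w_ja_j^2)$, and by (I) each $x$ is marked for at most one $k$. The marked abscissae therefore have total length at least $c'\Lambda_jw_j$. We conclude:

**(M)** *Outside a set of measure $C\delta+o(1)$, each $z$ has at least $c''\Lambda_j$ marked pairs whose abscissae are more than $10w_j$ apart.*

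For fixed $c$, being marked depends only on $z$ and $\mathcal F_j$. The constants in (M) do not depend on $\delta$.

## IV. Decay of Correlations

We now prove Theorem 1. Each marked pair gives a chance of adding exactly one crossing, and many such chances make the times $t$ and $t+1$ indistinguishable.

### A. Adding one crossing

Let $(k,x)$ be marked for $z$, and write $z'=F^kz$. Let $j'=j+r$, where $r=r(\delta)\ge2$ is a large constant. Let $i$ be an integer nearest to $x/w_{j'}$, and put $\epsilon_1=10^{-3}$. Call the pair *favorable* if:

1. $|[h_{<j'}]_x-[z']_x|_{j'}\le\epsilon_1$;
2. the four variables $\xi_{j',i\pm1}$ and $\xi_{j',i\pm2}$ lie in $[-1,-1+\epsilon_1]$;
3. the *switch* $\xi_{j'i}$ lies in $[-1,-1+\epsilon_1]$ (*off*) or in $[1-\epsilon_1,1]$ (*on*).

By (D), the conditional density of $[h_{<j'}]_x$ given $\mathcal F_j$, in level-$j$ units, differs from $\hat q_j$ by $O(L^{-Hr})$. For large $r$ it is at least $\delta/2$ at $[z']_x$, and it is Lipschitz. So the pair is favorable with conditional probability at least some $p_\delta>0$, independent of $j$. Pairs more than $10w_j$ apart involve disjoint sets of variables, so these events are conditionally independent.

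Suppose that the pair is favorable. On the support of the switch, regard $(h-y_{z'})/(w_{j'}a_{j'})$ as a function of $s=x'/w_{j'}-i\in[-\frac32,\frac32]$. By (2), the curvature of the coarser levels contributes $O(L^{H-1})$ in the $C^1$ norm, and the finer levels contribute $O(L^{-H})$. We fix $L$ so large that the function is always within $1/10$, in $C^1$, of

$$
-1\quad\text{(off)},\qquad\qquad -1+2\phi(s)\quad\text{(on)}.
$$

In the first case it has no zero. In the second it has exactly two, both simple, near $s=\pm\frac12$. Turning the switch on therefore raises $N_h(z')$ by exactly one.

The count of another chord can change with the switch only if that chord becomes tangent to the arc over the support of the switch. It would then be $j$-close there. By (I), this excludes all other chords within $Km_j$ collisions of $z'$.

### B. Invariance under a unit time shift

Let $Q$ be the set of chords that enter $R$ through its bottom and leave through its top, with slope greater than $1$ in absolute value. Then $\mu(Q)>0$, and each chord of $Q$ crosses every arc (1) exactly once, upward. We regard $Q$ as part of every section.

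Take real functions $f_0,\dots,f_d$ on $Q$, bounded by $1$ and extended by zero. For the unnormalized measure, put

$$
I(\mathbf t)=\int\prod_{i=0}^d f_i\circ S^{t_1+\dots+t_i},\qquad D(\mathbf t)=I(\mathbf t+\mathbf e_p)-I(\mathbf t),
$$

where $\mathbf e_p$ increases the gap $t_p$ by one.

**Lemma 4.** *Almost surely, $D(\mathbf t)\to0$ as $t=t_p\to\infty$, uniformly over $1\le t_i\le2t$.*

*Proof.* By invariance, write both integrals over the chord $z\in Q$ at which $f_{p-1}$ is evaluated. Let $M=\lceil4dt/\mu(Q)\rceil$. Restrict to those $z$ whose orbit visits $Q$ more than $2dt$ times in each of the ranges $1\le k\le M$ and $-M\le k\le-1$. Call the restricted difference $\tilde D$.

By ergodicity, $D-\tilde D\to0$ uniformly in $h$. The integrand of $\tilde D$ depends on $h$ only through the counts $N_h(F^kz)$ with $|k|\le M$.

Fix $\delta$, and let $j$ be the largest level with $m_j\le\delta t$. Then $2M\le Km_j$ for a constant $K$ depending on $\delta$ and $d$, so (I) applies to the whole orbit segment.

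*Fluctuations.* Condition on $\mathcal F_j$. Group the variables $\xi_{li}$, $l\ge j$, according to the interval of the grid $w_j\mathbb Z$ that contains $iw_l$. Only $O(1/w_j)$ groups affect the arc, each over an interval of length $4w_j$.

Change one group, and interpolate linearly between the two arcs. A count can change only for a chord that is tangent to an intermediate arc over that interval, or that passes through a moving endpoint. The former chords have measure at most $Cw_ja_j^2$. The latter have measure at most $Cw_ja_j$ and arise for only $O(1)$ groups. Multiplying by $C M$ bounds the resulting change $c_i$ in $\tilde D$. Since $H\ge\frac12$ gives $a_j^2\le w_j$,

$$
\sum_i c_i^2\le CM^2\,(w_ja_j^4+w_j^2a_j^2)\le C_\delta\,t^{2-2\beta}.
$$

McDiarmid's inequality [11] states that a function of independent variables, which changes by at most $c_i$ with the $i$-th variable, deviates from its mean by more than $\delta$ with probability at most $2\exp(-2\delta^2/\sum c_i^2)$. Here $\beta>1$, and there are at most $(2t)^{d-1}$ tuples for each $t$. By Borel–Cantelli, almost surely for all large $t$ and all these tuples,

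$$
\big|\tilde D-\mathbb E[\tilde D\mid\mathcal F_j]\big|\le\delta.\tag{4}
$$

*Mean.* Fix $z\in Q$ with marked pairs as in (M). None has $k=0$, because chords in $Q$ are not shallow. Let $N$ be the number of these pairs that are favorable. Given $\mathcal F_j$, it dominates a binomial variable with $\lfloor c''\Lambda_j\rfloor$ trials and success probability $p_\delta$.

Condition further on the set of favorable pairs and on all variables except their switches. These switches are independently on or off, each with probability $\frac12$. By Sec. IV A, the chords $Fz,\dots,F^{m_j-1}z$ make $W+B$ upward crossings in total, where $W$ is fixed and $B$ is binomial with parameters $N$ and $\frac12$. All other counts with $|k|\le M$ are fixed.

If $W+B<t$, the $t$-th crossing after $z$ is the $(t-W-B)$-th crossing made by the chords with $k\ge m_j$. The two products in $\tilde D$ then equal $\Psi(t+1-B)$ and $\Psi(t-B)$, for a function $\Psi$ that is fixed by the conditioning and satisfies $|\Psi|\le1$. Moreover,

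$$
\sum_i|\mathbb P(B=i)-\mathbb P(B=i-1)|=2\max_i\mathbb P(B=i)\le\frac2{\sqrt{N+1}}.
$$

So the conditional mean of the integrand is at most $2(N+1)^{-1/2}+4\,\mathbb P(W+B\ge t)$ in absolute value.

The average of the first term tends to zero, since $\Lambda_j\to\infty$. For the second, note that for every $h$ the total number of crossings by these chords has $\mu$-integral at most $Cm_j\le C\delta t$. Its contribution is therefore at most $C\delta$. Adding the exceptional set of (M), we obtain

$$
\big|\mathbb E[\tilde D\mid\mathcal F_j]\big|\le C\delta+o(1).
$$

Combine this with (4) and let $\delta\to0$ along a sequence. ∎

### C. Mixing of all orders

Apply Lemma 4 to all $d$ and $p$, with the $f_i$ in a countable family that is $L^1$-dense among functions on $Q$ bounded by $1$. Fix an arc for which all these statements hold, and normalize the measure.

Since $S$ is ergodic, every bounded function on the section is an $L^1$ limit of uniformly bounded finite sums of translates $f\circ S^s$, with $f$ supported in $Q$. Translates change the gaps by bounded amounts. Hence, for all bounded real $f_i$ and each fixed $s$,

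$$
I(\mathbf t+s\,\mathbf e_p)-I(\mathbf t)\to0\tag{5}
$$

when all gaps tend to infinity and $t_p$ is the largest.

Let $d=1$. Average (5) over $0\le s<K$ and let $K\to\infty$. The mean ergodic theorem shows that $S$ is mixing.

Now let $d\ge2$, and assume the theorem for at most $d$ factors. Passing to a subsequence, we may fix the index $p$ of the largest gap. Put $\Phi=\prod_{i\ge p}f_i\circ S^{t_{p+1}+\dots+t_i}$. By induction, for each fixed $s$,

$$
\int\Phi\to\prod_{i\ge p}\int f_i,\qquad
\int\Phi\cdot\Phi\circ S^s\to\prod_{i\ge p}\int f_i\cdot f_i\circ S^s.
$$

By mixing, the last product tends to $\prod_{i\ge p}(\int f_i)^2$ as $s\to\infty$. So for large $K$, the average $K^{-1}\sum_{s<K}\Phi\circ S^s$ is eventually close in $L^2$ to the constant $\prod_{i\ge p}\int f_i$. By (5), we may replace $\Phi$ by this average in $I(\mathbf t)$. The remaining $p\le d$ factors are covered by the induction hypothesis. This proves Theorem 1. ∎

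## V. The Decay Exponent for Both Parities

We now prove Theorem 2, using the Banach–Steinhaus theorem for quadratic forms. If a family of continuous quadratic forms on a Banach space is not uniformly bounded on the unit ball, then it is unbounded at every point of a residual set. This follows from Baire's theorem and the parallelogram law.

*Proof of (a).* We make rigorous the periodic-orbit argument of Casati and Prosen [6].

The vertices lie alternately at distances $r_1$ and $r_2$ from the center. A side whose line is at distance $\rho$ from the center has length at most $\sqrt{r_1^2-\rho^2}+\sqrt{r_2^2-\rho^2}$. Equality holds if the side contains the foot of the perpendicular. The boundary point nearest to the center is such a foot, and it is interior to a side. It cannot lie on a short side, since that would give $\ell\ge1$.

Hence the largest centered disc in the table touches exactly the $n$ unit sides. By symmetry, the contact points form a periodic orbit, which is a fixed point $(x_*,v_*)$ of $T$. Two periods contain an even number of reflections and unfold to a translation. Near the fixed point, therefore,

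$$
T^2(x,v_x)=(x+\tau(v_x),\,v_x),\qquad|\tau(v_x)|\le C|v_x-v_*|.
$$

Let $U_\delta=\{|x-x_*|\le r_0,\ |v_x-v_*|\le\delta\}$, with $r_0$ small and fixed. The set $U_\delta\cap T^{-2t}U_\delta$ has measure at least $c\min(\delta,1/t)$. Take $f=\mathbf 1_{U_\delta}$ and $N=\lceil\delta^{-2}\rceil$. All other intersections have nonnegative measure, so

$$
\sum_{|t|<N}\Big(1-\frac{|t|}N\Big)\mathrm{Cor}_f(t)\ \ge\ c\log\frac1\delta-CN\delta^2\longrightarrow\infty
$$

as $\delta\to0$. The supremum and the total variation of $f$ stay bounded. By Banach–Steinhaus, these sums are unbounded in $N$ for a residual set of observables. Their correlations are not summable. ∎

*Proof of (b).* Let $\psi$ be the angle between a chord and a fixed unit side, and put $\omega=n\psi \bmod 2\pi$. Reflection in a unit side sends $\omega$ to $-\omega$. Reflection in a short side sends it to $\Theta-\omega$, where $\Theta=\pm2n\theta$ according to the orientation of the table. Let $\chi$ be the indicator of the chords that start on a short side. For even $t$,

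$$
\omega\circ F^t=\omega+\Theta K_t,\qquad K_t=\sum_{s=1}^t(-1)^s\chi\circ F^s,\qquad\int K_t\,d\mu=0.
$$

The integer $K_t$ is the analogue of the direction counter used for right triangles in [12].

Let $2\nu/(1+\nu)<\sigma<1$, and suppose that $|\mathrm{Cor}_f(t)|\le C\|f\|_\nu^2\,t^{-\sigma}$ for all $f$ in the Hölder space. Applied to $\chi$, which is constant on each side, this gives $\|K_t\|_{L^2}^2\le Ct^{2-\sigma}$.

By Dirichlet's theorem, infinitely many integers $q$ satisfy $\mathrm{dist}(q\Theta,2\pi\mathbb Z)\le2\pi/q$. Take $f=\cos q\omega$. Then $\|f\|_\nu\le Cq^\nu$ and $\mathrm{Var}f\to\frac12$ as $q\to\infty$. For even $t$,

$$
\mathrm{Cor}_f(t)=\mathrm{Var}f-\tfrac12\|f\circ F^t-f\|_{L^2}^2\ge\tfrac12-o(1)-Cq^{-2}t^{2-\sigma}.
$$

Choose an even $t$ close to $c\,q^{2/(2-\sigma)}$, with $c$ small. We obtain

$$
\tfrac14\le Cq^{2\nu-2\sigma/(2-\sigma)}.
$$

The exponent is negative, which is a contradiction. Apply Banach–Steinhaus to the forms $t^\sigma\mathrm{Cor}_f(t)$, for a sequence of $\sigma$ decreasing to $2\nu/(1+\nu)$. ∎

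## VI. Conclusions and Perspectives

Every irrational polygonal billiard has differentiable Poincaré sections, arbitrarily close to any given straight one, on which the return map is mixing of all orders. In particular, the position autocorrelation on these sections tends to zero along all times, for every $C_n$-SPB with $\theta/\pi$ irrational. The parity of $n$ is no obstruction to strong mixing on such sections.

The value $\sigma=1$ reported in [7] for odd $n$ is the largest possible for the class of observables of bounded variation. For generic Hölder observables of the collision map, the exponent is strictly below $1$ for odd $n$ as well. These bounds concern classes of observables, and they do not determine the exponent of the single observable $x$ measured in [7].

Mixing of a Poincaré map depends on the section. Theorem 1 therefore does not imply mixing of the flow or of the straight-section map $T$, and both questions remain open. Our argument stops at $H=1$, where the number $\Lambda_j$ of near tangencies no longer grows. Reaching $C^2$ arcs or straight segments would require a different source of fluctuations in the number of returns.
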